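\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb}
\newcommand\RR{\mathbb R}\newcommand\CC{\mathbb C}
\newcommand\HH{\mathbb H}\newcommand\FF{\mathbb F}
\newcommand\fg{\mathfrak g}\newcommand\fh{\mathfrak h}
\newcommand\fl{\mathfrak l}\newcommand\fm{\mathfrak m}
\newcommand\fr{\mathfrak r}\newcommand\fs{\mathfrak s}
\newcommand\fz{\mathfrak z}\newcommand\fd{\mathfrak d}
\newcommand\cP{\mathcal P}\newcommand\cS{\mathcal S}
\newcommand\cD{\mathcal D}\newcommand\cA{\mathcal A}
\newcommand\la{\langle}\newcommand\ra{\rangle}
\DeclareMathOperator{\md}{mod}\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\newcommand\proof{\noindent{\sl Proof. }}
\newcommand{\qed}{\hspace*{\fill}\hbox{$\Box$}\vspace{2ex}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{de}{Definition}[section]
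\newtheorem{ex}{Example}[section]
\newtheorem{re}{Remark}[section]
\newtheorem{co}{Corollary}[section]
\newtheorem{lm}{Lemma}[section]
\begin{document}
\title{Generic Metric Lie Algebras and Generic Pseudo-Riemannian Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
\noindent
For all large $n$ we determine the exact dimension of the moduli spaces of
$n$-dimensional metric Lie algebras and of $n$-dimensional pseudo-Riemannian
symmetric spaces, and we classify these objects outside a subset of smaller
dimension. The main step is to show that their centre generically contains a
maximal isotropic subspace. For symmetric spaces this holds in a whole cone of
signatures, also in the pseudo-Hermitian and in the hyper-K\"ahler case.
\end{abstract}
\tableofcontents

\section{Introduction}

This paper is concerned with the size of the moduli spaces of metric Lie algebras
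and of pseudo-Riemannian symmetric spaces, and with their generic points. By a
metric Lie algebra we mean a real Lie algebra of finite dimension together with a
non-degenerate ad-invariant inner product. Symmetric spaces are always simply
connected and are considered up to isometry. We write the signature as $(p,q)$,
$p\le q$, and call $p$ the index. The centre of a symmetric space is the centre of
the Lie algebra of its transvection group, or equivalently its space of parallel
vector fields.

Semi-simple symmetric spaces were classified by Berger \cite{B}. Without
semi-simplicity the classification is an old open problem. Complete lists have been
published for symmetric spaces of index at most $2$ \cite{CW}, \cite{CP70},
\cite{KO09} and for metric Lie algebras of index at most $3$ \cite{M}, \cite{KO04},
\cite{KO06}. For arbitrary index there are the double extensions of Medina and Revoy
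\cite{MR} and the quadratic extensions of Kath and Olbrich \cite{KO06}, \cite{KO09}.
The latter describe the moduli space as a union of orbit spaces of cohomology sets,
indexed by auxiliary Lie algebras and their modules. These Lie algebras are
themselves unclassified, and a general list is not expected, see the survey
\cite{KO08}. Thus two basic questions remain. On how many parameters do these
objects depend? What do most of them look like?

We answer both questions in large dimension $n$. Put $m=[n/2]$. The symmetric spaces
and the metric Lie algebras of dimension $n$ depend on exactly
$$\frac{m^2(m^2-13)}{12}+(n-2m)\,m\qquad\mbox{and}\qquad
\binom m3-m^2+(n-2m)(m-1)$$
parameters, respectively (Corollary \ref{Cn}). More generally, Theorem \ref{Tmain}
gives the number of parameters in signature $(p,p+k)$ for large $p$ and
$k\le cp^{1/3}$, where $c>0$ is a constant. It also classifies almost all objects of
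this signature, that is, all outside a family with fewer parameters. Almost every
symmetric space is $\RR^{2p+k}$ with a metric
\begin{equation}\label{metric}
2\sum_{i=1}^p dx_i\,dy_i+\sum_{a=1}^k\big(dt_a^2+\varepsilon_at_a^2\,dx_a^2\big)
+\frac13\sum_{i,j,r,s=1}^p R_{ijrs}\,x_jx_s\,dx_i\,dx_r\,,
\end{equation}
where $\varepsilon_a=\pm1$ and $R$ is an algebraic curvature tensor on $\RR^p$.
Almost every metric Lie algebra is an explicit twofold extension in the sense of
\cite{KO04}.

These families are not new. They belong to the classes with maximal isotropic centre
which were studied in \cite{CP70}, \cite{N} and \cite{KO04}. For $k=0$ the Lie
algebras are the two-step nilpotent ones, which Noui and Revoy \cite{NR} described
by 3-forms. Our point is that everything else depends on fewer parameters. So the
class singled out in \cite{KO04} because it is tractable turns out to be the generic
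one.

This last statement holds in a larger range. By Theorem \ref{Tcentre}, for large $p$
almost every symmetric space of signature $(p,q)$ with $q\le(1+c)p$ carries $p$
independent, pairwise orthogonal, parallel null vector fields. For metric Lie
algebras we obtain the range $q-p\le c\sqrt p$. The theorem also covers
pseudo-Hermitian and hyper-K\"ahler symmetric spaces and gives their exact number of
parameters in neutral signature. Alekseevsky and Cort\'es \cite{AC} constructed
hyper-K\"ahler symmetric spaces from quartics on a Lagrangian subspace. Kath and
Olbrich \cite{KO07} showed that, contrary to the claim in \cite{AC}, there are
others. We find that in large neutral signature the construction of \cite{AC} does
give almost all of them.

The model for such results is the enumeration of $p$-groups by Higman \cite{H} and
Sims \cite{S}. Neretin \cite{Ne} obtained the corresponding estimate
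$\frac2{27}n^3+O(n^{8/3})$ for the dimension of the variety of Lie algebras.
Recently Li and Qiao \cite{LQ} and Su and Xia \cite{SX} proved that almost all
$p$-groups have class two. None of these results involves an inner product.
Moreover, the transvection algebra of an $n$-dimensional symmetric space can have
dimension of order $n^2$, so that counting Lie algebras gives no useful bound. We
work with the curvature tensor instead. From Sims we take the idea of fixing the
structure first on a small generating set. The determinant argument in Proposition
\ref{Pframe} is in the spirit of \cite{D} and \cite{BDDE}.

In Section \ref{S2} we put all our objects into a common form. Section \ref{S3}
shows that, up to few parameters, they can only be varied by tensors supported on an
isotropic subspace. It follows that large families have a large centre. Section
\ref{S4} contains a second estimate, which is effective when the centre is nearly
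maximal isotropic. Together they give Theorem \ref{Tcentre}. If the centre is
maximal isotropic, then the remaining directions form a Euclidean space. We exploit
this positivity in Section \ref{S5} and obtain the classification in Section
\ref{S6}. We do not compute the constants, and the case where $q$ is much larger
than $p$ is not treated, see Remark \ref{Rrange}.

\section{Structure tensors and their moduli}\label{S2}

Let $\FF$ be $\RR$, $\CC$ or $\HH$. Let $V$ be a right $\FF$-vector space of
dimension $n=p+q$ with a Hermitian form which has $p$ negative and $q\ge p$ positive
squares. We denote by $\la\cdot\,,\cdot\ra$ its real part and by $G$ its group of
$\FF$-linear isometries. Subspaces of $V$ and their dimensions are taken over $\FF$
unless they are called real. All other dimensions and all tensor products are real.
We identify $V$ with its real dual.

We treat two cases at once. If $d=3$, then $\FF=\RR$ and $\cP(V)=\bigwedge^3V$. If
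$d=4$, then $\cP(V)$ is the space of algebraic curvature tensors $R$ with
$R(x,y,z\zeta,w\zeta)=R(x,y,z,w)$ for all $\zeta\in\FF$, $|\zeta|=1$. As conditions
on an element of $V^{\otimes d}$ these do not involve the inner product. Hence
$\cP(B)\subset B^{\otimes d}$ is defined for every $\FF$-vector space $B$, and
$\FF$-linear endomorphisms $D$ act on it as derivations $T\mapsto D\cdot T$. The
number $\pi(u):=\dim\cP(\FF^u)$ equals
$$\binom u3,\qquad \frac{u^2(u^2-1)}{12},\qquad \frac{u^2(u+1)^2}4,\qquad
\binom{2u+3}4$$
for $d=3$ and for $d=4$, $\FF=\RR,\CC,\HH$, respectively. The last three are the
familiar dimensions of the spaces of curvature tensors with values in
$\mathfrak{so}(u)$, $\mathfrak u(u)$ and $\mathfrak{sp}(u)$.

For $T\in\cP(V)$ and $a\in V^{d-2}$ we define an antisymmetric $\FF$-linear map
$D_T(a)$ by $\la D_T(a)x,y\ra=T(a,x,y)$. Let $\fh=\fh(T)$ be the real span of these
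maps. We call $D_T(x_1,\dots,x_{d-2})x_{d-1}$ the product of $x_1,\dots,x_{d-1}$ and
$T(v,\cdot,\dots,\cdot)$ the slice of $T$ by $v$. By the symmetries of $T$ the slice
determines all values of $T$ in which some argument equals $v$. The vectors with
vanishing slice form a subspace $\fz(T)$, the centre of $T$. The support
$\fz(T)^\perp$ is the real span of all products. It is the smallest subspace $B$
with $T\in\cP(B)$. Since $(D\cdot T)(x_1,\dots,x_d)=\sum_iT(\dots,D^*x_i,\dots)$,
we have:
\begin{equation}\label{inv}
\mbox{if } D\cdot T=0, \mbox{ then $D^*$ preserves $\fz(T)$ and $D$ preserves }
\fz(T)^\perp.
\end{equation}

\begin{de}
We call $T\in\cP(V)$ a structure tensor if $D_T(a)\cdot T=0$ for all $a$. Let $\cS$
be the set of structure tensors. Let $\cS_l\subset\cS$, $0\le l\le p$, consist of
those $T$ for which the maximal isotropic subspaces of $\fz(T)$ have dimension $l$.
\end{de}

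For $d=3$ this is the Jacobi identity, and $\cS/G$ is the set of isomorphism classes
of metric Lie algebras $\fg=V$ of signature $(p,q)$. For $d=4$ it is the classical
condition for the curvature tensor of a symmetric space, whose transvection algebra
is the metric Lie algebra $\fg=\fh\oplus V$ (see \cite{CP80}, \cite{KO08}). Thus
$\cS/G$ is the set of isomorphism classes of symmetric spaces of signature $(p,q)$,
of pseudo-Hermitian ones of signature $(2p,2q)$, or of hyper-K\"ahler ones of
signature $(4p,4q)$. Here isomorphisms respect the given complex structures. In all
cases $\fz(T)$ is the centre of $\fg$.

All sets which we consider are semi-algebraic. If a real algebraic group $H$ acts on
$X$, then there is a semi-algebraic set of representatives of the orbits
(\cite{vdD}, Chapter 6). Its dimension is the {\it number of moduli} $\md_HX$. By
the theorem on the dimension of fibres (\cite{vdD}, Chapter 4)
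$$\md_HX=\max_\sigma\,(\dim X^\sigma-\sigma),$$
where $X^\sigma$ is the union of the orbits of dimension $\sigma$. For
$X\subset\cS$ we put $\md X:=\md_G(G\cdot X)$.

\begin{de}
A property holds for almost all structure tensors if the exceptions lie in a
semi-algebraic set $X$ with $\md X<\md\cS$.
\end{de}

The letters $c,C$ denote positive absolute constants which may change from line to
line, and the constants in $O(\cdot)$ are absolute. We will often use the following
observation, which goes back to Flanders \cite{F}.

\begin{lm}\label{Lfl}
Let $M(x)$ be a linear map depending polynomially on a vector $x$, and let its rank
be maximal at $x=u$. Then every directional derivative of $M$ at $u$ maps
$\ker M(u)$ into $\im M(u)$.
\end{lm}
\proof Near $u$ the kernels form a vector bundle. Differentiate $M(x)v(x)=0$ for a
local section $v$. \qed

\section{Large families have a large centre}\label{S3}

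\begin{pr}\label{Pframe}
For every non-empty semi-algebraic set $X\subset\cS$ there are $T\in X$ and an
isotropic subspace $I\subset V$ such that
$$\dim X\le\dim\big(X\cap(T+\cP(I))\big)+O(n^{d-1/3}).$$
\end{pr}
\proof Put $K=\lceil n^{1/(2d-3)}\rceil$. By an array we mean a family of vectors
$x_{i,j}\in V$, $1\le i\le d-1$, $1\le j\le K$. It has $K^{d-1}$ tuples
$(x_{1,j_1},\dots,x_{d-1,j_{d-1}})$, which we enumerate in a fixed order as
$x^{(1)},x^{(2)},\dots$

Let $T\in X$. For a real subspace $S$ let $h(S)$ be the $\FF$-span of the products
of elements of $S$. Choose $S$ such that
$$\dim_\RR h(S)-\frac1dK^{d-2}\dim_\RR S$$
is maximal, and put $h=h(S)$. Comparison with $S=0$ gives $\dim_\RR S=O(n^{2/3})$.
Adding the vectors of an array to $S$ increases $\dim_\RR h$ by less than $K^{d-1}$.
Hence there is a largest $r<K^{d-1}=O(n^{2/3})$ such that for some array $x$ the
products of $x^{(1)},\dots,x^{(r)}$ are $\RR$-linearly independent modulo $h$.
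Choosing $y_1,\dots,y_r\in h^\perp$ suitably we get
\begin{itemize}
\item[(i)] $\det\big(T(x^{(a)},y_b)\big)_{a,b\le r}\ne0$,
\item[(ii)] for every array the products of the first $r+1$ tuples are
$\RR$-linearly dependent modulo $h$.
\end{itemize}
We call a list consisting of a basis of $S$, an array $x$ and vectors
$y_1,\dots,y_r\in h(S)^\perp$ which satisfy (i) and (ii) a frame for $T$.

Consider the set of pairs of a tensor $T\in X$ and a frame for $T$ with
$O(n^{2/3})$ vectors. Its dimension is at least $\dim X$. Map such a pair to the
frame together with the slices of $T$ by the frame vectors. The image has dimension
$O(n^{d-1/3})$. The subspace $h$ is constant on each fibre. So it suffices to show
that two tensors $T,T'$ in the same fibre differ by an element $\Delta$ of
$\cP(h\cap h^\perp)$. This means that $h+h^\perp\subset\fz(\Delta)$.

All frame vectors lie in $\fz(\Delta)$. For $a\in S^{d-2}$ the map
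$D_T(a)=D_{T'}(a)$ annihilates $T$ and $T'$, hence $\Delta$. By (\ref{inv}) it
preserves $\fz(\Delta)$. Therefore $h\subset\fz(\Delta)$.

Now take $y_{r+1}\in h^\perp$ and replace the $d-1$ entries of $x$ which occur in
$x^{(r+1)}$ by variable vectors $v=(v_1,\dots,v_{d-1})$. By (ii) the matrices
$(T(x^{(a)},y_b))_{a,b\le r+1}$ and $(T'(x^{(a)},y_b))_{a,b\le r+1}$ are singular.
Each entry except the last diagonal one still contains a frame vector, so the
matrices differ only in this entry. We obtain $M(v)\,\Delta(v,y_{r+1})=0$, where
$M(v)$ is the leading $r\times r$ minor. By (i) the polynomial $M$ is not zero.
Hence $y_{r+1}\in\fz(\Delta)$. \qed

\begin{pr}\label{Pfar}
For all sufficiently large integers $m$ with $m\ge p$ and all $l$ we have
$$\dim\cS_l\le\pi(m)-c\,(m-l)\,m^{d-1}+O(n^{d-1/3}).$$
\end{pr}

The proof needs two lemmas. We call an $\FF$-linear map $D:V\to V$ {\it inert} on a
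subspace $B$ if $D|_B=0$, or if $\FF=\CC$ and $D|_B$ is the multiplication by an
imaginary number. In this case $D$ annihilates $\cP(B)$.

\begin{lm}\label{Lstep}
Suppose that $\dim B\ge2$ and that $D$ is not inert on $B$. Then there are
subspaces $B''\subset B'\subset B$ with $\dim B/B'\le1$ and $\dim B'/B''=1$ such
that every $\Delta\in\cP(B')$ with $D\cdot\Delta=0$ lies in $\cP(B'')$.
\end{lm}
\proof If $Dv\in v\FF$ for all $v\in B$, then $D|_B$ is the multiplication by a
central scalar, whose real part is not zero. Then $D$ is injective on $\cP(B)$, and
we take $B'=B$ and any hyperplane $B''$. Otherwise there are $v\in B$ and
$y\perp v\FF$ with $\la Dv,y\ra\ne0$. Put $B'=B\cap(y\FF)^\perp$ and
$B''=B'\cap(D^*y\,\FF)^\perp$. Then $v\in B'\setminus B''$, and the assertion
follows from (\ref{inv}). \qed

\begin{lm}\label{Lchain}
Let $m$ be sufficiently large, $0\le j\le m$, $\dim I\le m$, and let
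$\Lambda\subset\cP(I)$ be a linear subspace. Suppose that every subspace
$B\subset I$ with $\dim B>m-j/2$ contains subspaces $B''\subset B'$ with
$\dim B/B'\le2$, $\dim B'/B''=1$ and
$$\dim(\Lambda\cap\cP(B'))\le\dim(\Lambda\cap\cP(B''))+16(d-3)m^2 .$$
Then $\dim\Lambda\le\pi(m)-cjm^{d-1}$.
\end{lm}
\proof Choose $c_1>0$ such that $\pi(b)-\pi(b-1)-16(d-3)m^2\ge c_1m^{d-1}$ for
$m/2-2\le b\le m$. The codimension $\delta(B)$ of $\Lambda\cap\cP(B)$ in $\cP(B)$
increases with $B$. For $B,B',B''$ as in the assumption we get
$$\delta(B)\ge\delta(B')\ge\delta(B'')+c_1m^{d-1}.$$
Start with $B=I$ and pass from $B$ to $B''$ until the dimension is at most $m-j/2$.
If $u=\dim I$ and this takes $t$ steps, then $m-u+3t\ge j/2$. Hence
$$\pi(m)-\dim\Lambda=\pi(m)-\pi(u)+\delta(I)\ge
c_1m^{d-1}\big(\min(m-u,\textstyle\frac m2)+t\big)\ge\frac16c_1jm^{d-1}.$$
\qed

\noindent{\sl Proof of Proposition \ref{Pfar}.} Take $T$ and $I$ from Proposition
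\ref{Pframe} for $X=\cS_l$. If $\Delta\in\cP(I)$, then $D_\Delta(a)$ vanishes on $I$
and hence annihilates $\Delta$. So $T+\Delta\in\cS$ if and only if
\begin{equation}\label{lin}
D_T(a)\cdot\Delta+D_\Delta(a)\cdot T=0\quad\mbox{for all }a.
\end{equation}
Let $\Lambda\subset\cP(I)$ be the space of solutions. We verify the assumption of
Lemma \ref{Lchain} for $j=m-l$. Let $B\subset I$ and $\dim B>m-j/2$. Then
$\dim B>l$, hence $B\not\subset\fz(T)$.

Let $d=3$ and $v\in B\setminus\fz(T)$. The kernel of a non-zero 2-form has
codimension at least two. So there is $x\perp v$ with $D_T(x)v\ne0$. Put
$B_1=B\cap x^\perp$. For $\Delta\in\Lambda\cap\cP(B_1)$ we have $D_\Delta(x)=0$,
thus $D_T(x)\cdot\Delta=0$ by (\ref{lin}). Now apply Lemma \ref{Lstep} to $B_1$ and
$D_T(x)$.

Let $d=4$. We claim that some $D_T(x,y)$ is not inert on $B$. Otherwise $\FF=\CC$
and $T(x,y,v,w)=\omega(x,y)\la vi,w\ra$ for all $v\in B$ and some 2-form
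$\omega\ne0$. Given $x,y$ we choose $0\ne v\in B$ orthogonal to $x\CC+y\CC$. Then
$D_T(v,x)=D_T(v,y)=0$. The Bianchi identity gives $D_T(x,y)v=0$, so
$\omega(x,y)=0$, a contradiction. Now fix $a$ such that $D_T(a)$ is not inert on
$B$. The equation $D_\Delta(a)=0$ imposes at most $(\dim_\RR I)^2\le16m^2$ linear
conditions on $\Delta\in\Lambda$, and it implies $D_T(a)\cdot\Delta=0$. Again Lemma
\ref{Lstep} applies. \qed

\section{The centre of a generic structure tensor}\label{S4}

Fix $l\le p$ and a decomposition $V=L\oplus E\oplus\fl$, where $L$ and $\fl$ are
isotropic of dimension $l$ and $E=(L+\fl)^\perp$. Then $L\cong\fl^*$ and
$W:=L^\perp=L\oplus E$. The space $E$ has dimension $e=n-2l$ and index $j=p-l$. By
Witt's theorem every $G$-orbit in $\cS_l$ meets
$$Y:=\{T\in\cS_l\mid L\subset\fz(T)\}\subset\cP(W).$$
Each $T\in Y$ is uniquely a sum $T_0+T'$, where $T_0\in\cP(L)$ and $T'$ vanishes on
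$\fl^d$. Let $Y'$ be the set of all $T'$ which arise in this way. Put
$$\nu(l):=\md_{\GL(L)}\cP(L).$$
The subgroup $\GL(L)\subset G$ preserves the decomposition of $V$. Using it to
normalize $T_0$ we obtain
\begin{equation}\label{norm}
\md\cS_l\le\nu(l)+\dim Y'.
\end{equation}
For $T\in Y$ every $D\in\fh$ maps $V$ into $W$. We denote by $\bar D:V\to E$ its
$E$-component.

\begin{pr}\label{Pnear}
We have $\dim Y'=O(e^2n)$ if $d=3$, and $\dim Y'=O((e+j^2)n^2)$ if $d=4$.
\end{pr}
\proof The tensor $T'$ is determined by the slices of $T$ by elements of $E$. We
attach to $T$ data of the stated size which determine these slices. All conditions
on the data are semi-algebraic, so this bounds $\dim Y'$. For $D\in\fh$ the equation
$D\cdot T=0$ reads
\begin{equation}\label{move}
T(\bar Dw,x_2,\dots,x_d)=-\sum_{i=2}^dT(w,x_2,\dots,\bar Dx_i,\dots,x_d).
\end{equation}

First let $d=4$. Choose $u\in V$ such that the real subspace
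$E_1=\{\bar Du\mid D\in\fh\}$ has maximal dimension $r\le4e$. Choose
$D_1,\dots,D_r\in\fh$ such that the $\bar D_au$ form a basis of $E_1$. By Lemma
\ref{Lfl} the condition $\bar Du=0$ implies $\bar DV\subset E_1$. Hence there are
2-forms $\beta_a$ on $V$ with
$$T(x,y,z,v)=\sum_{a=1}^r\beta_a(x,y)\la\bar D_az,v\ra\qquad
\mbox{for all } v\in E\cap E_1^\perp .$$
We record $u$, the maps $\bar D_a$, the forms $\beta_a$, and those values of
$T(u,\cdot,\cdot,\cdot)$ in which one of the three free arguments lies in $E$. These
are $O(en^2)$ parameters. They determine the slices by $E\cap E_1^\perp$ and, by
(\ref{move}), the slices by $E_1$. So they determine the slices by
$E_2:=E_1+(E\cap E_1^\perp)$. Since $E_1\cap E_1^\perp$ is isotropic, $E_2$ has real
codimension $s\le4j$ in $E$. If $d=3$ we simply put $E_2=0$ and $s=e$.

It remains to treat $s$ further slices. Let $U$ be the support of $T$. The radical
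$U\cap\fz(T)$ of $\fz(T)$ is contained in the maximal isotropic subspace $L$. Hence
\begin{equation}\label{WUZ}
W\subset U+\fz(T).
\end{equation}
Since $U\subset W$, we find a basis $y_1,\dots,y_s$ of a real complement of $E_2$ in
$E$ such that each $y_i$ is central or of the form $\bar Dw$ with $D\in\fh$. We
record the $y_i$. For each $y_i=\bar Dw$ we also record $w$, $\bar D$ and the values
of $T(w,\cdot,\dots,\cdot)$ in which one free argument is one of $y_1,\dots,y_s$.
The values with an argument in $E_2$ are already known. So (\ref{move}) determines
the slice by $y_i$. This step requires $O(sen+s^2n^{d-2})$ parameters, and the
assertion follows. \qed

Next we control stabilizers. Let $l=p$ and $k=q-p=\dim E$. If $T\in Y$ and
$\Delta\in\cP(L)$, then $D_T(a)$ vanishes on $L$ and $D_\Delta(a)$ vanishes on $W$.
Hence $T+\Delta\in Y$, that is, $Y=\cP(L)\times Y'$. Let $H$ be the group of
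$\FF$-linear automorphisms of $W$ which preserve its degenerate inner product. They
extend to elements of $G$, so $H$ acts on $Y$. Let $\fs_T\subset\Lie H$ be the
stabilizer of $T$. Let $Y^*$ be the set of all $T\in Y$ for which $\fs_T$ contains
an element that is not inert on $L$.

\begin{pr}\label{Pstab}
Let $p$ be sufficiently large and $k\le\sqrt p$. Then
$$\dim Y^*\le\dim Y-cp^{d-1},\qquad \md_HY^*\le\dim Y-\dim H-cp^{d-1}.$$
The support of every $T\in Y\setminus Y^*$ contains $L$. Two such tensors are
$G$-equivalent if and only if they are $H$-equivalent.
\end{pr}
\proof Let $\cD_\rho$ be the set of all $D\in\Lie H$ which are inert on some
subspace of $L$ of codimension at most $\rho$. For $\rho\ge1$ its dimension is
$O((\rho+k)p)$. Let $Y(\rho)$ consist of those $T$ for which $\rho$ is minimal with
$\fs_T\subset\cD_\rho$. Then $Y^*$ is the union of the invariant sets $Y(\rho)$,
$1\le\rho\le p$. For $T\in Y(\rho)$ there is $D\in\cD_\rho\setminus\cD_{\rho-1}$
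with $D\cdot T_0=-D\cdot T'$. By Lemmas \ref{Lstep} and \ref{Lchain} the kernel of
$D$ on $\cP(L)$ has dimension at most $\pi(p)-c\rho p^{d-1}$. Choosing first $T'$,
then $D$ and then $T_0$ we obtain
$$\dim Y(\rho)\le\dim Y-c\rho p^{d-1}+\dim\cD_\rho .$$
The orbits in $Y(\rho)$ have dimension at least $\dim H-\dim\cD_\rho$. This gives
both inequalities.

Every $\FF$-linear map $W\to L$ belongs to $\Lie H$. If the support $U$ of $T$ does
not contain $L$, then there is such a map of rank one which vanishes on $U$ but not
on $L$. Hence $T\in Y^*$. If $L\subset U\subset W$, then $L=U\cap U^\perp$. So an
element of $G$ relating two tensors in $Y\setminus Y^*$ preserves $L$ and $W$. \qed

\begin{co}\label{Cnu}
For large $p$ we have $\nu(p)=\pi(p)-p^2\dim_\RR\FF+\epsilon$, where $\epsilon=1$ if
$\FF=\CC$ and $\epsilon=0$ otherwise. Moreover, $\md\cS\ge\nu(p)$ for all $q\ge p$.
\end{co}
\proof Take $k=0$ in Proposition \ref{Pstab}. Outside $Y^*$ the stabilizers have
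dimension $\epsilon$, which gives the formula. These tensors have support $L$. So
for every $q$ they are $G$-equivalent only if they are $\GL(L)$-equivalent. \qed

\begin{pr}\label{Pall}
Fix $A\ge2$. If $m$ is sufficiently large in terms of $A$, $p\le m$ and
$2m\le n\le Am$, then for all $l$
$$\md\cS_l\le\nu(m)-c\,(m-l)\,m^{d-1}+C\,(n-2m)^{5-d}\,n^{d-2}.$$
\end{pr}
\proof Put $t=m-l$. If $t\ge m^{3/4}$, then $n^{d-1/3}$ and $\pi(m)-\nu(m)$ are
small compared to $tm^{d-1}$, and we use Proposition \ref{Pfar}. Let $t<m^{3/4}$.
Then $\nu(l)\le\nu(m)-ctm^{d-1}$ by Corollary \ref{Cnu}. In Proposition \ref{Pnear}
we have $e=n-2m+2t$ and $j\le t$. Hence
$$\dim Y'\le C(n-2m)^{5-d}n^{d-2}+Ct^2n^{d-2}.$$
The last term is small compared to $tm^{d-1}$, and we conclude by (\ref{norm}). \qed

Taking $m=p$ and comparing with Corollary \ref{Cnu} we obtain our first main result.

\begin{theo}\label{Tcentre}
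There are $c>0$ and $p_0$ such that the following holds for $p\ge p_0$.
\begin{enumerate}
\item Suppose that $d=4$ and $q\le(1+c)p$, or that $d=3$ and $q-p\le c\sqrt p$. Then
the centre of almost every structure tensor contains an isotropic subspace of
dimension $p$. More precisely,
$$\md\cS_l\le\md\cS-c\,(p-l)\,p^{d-1}.$$
\item If $q=p$, then $\md\cS=\nu(p)$, and almost all structure tensors have
isotropic support. In particular, the pseudo-Hermitian symmetric spaces of signature
$(2p,2p)$ and the hyper-K\"ahler symmetric spaces of signature $(4p,4p)$ have
exactly
$$\frac{p^2(p+1)^2}4-2p^2+1\qquad\mbox{and}\qquad\binom{2p+3}4-4p^2$$
moduli, respectively.
\item Let $d=4$. For every $A$ there is $C_A$ such that for $q\le Ap$ we have
$|\md\cS-\pi(p)|\le C_Ap^3$, and the centre of almost every structure tensor
contains an isotropic subspace of dimension at least $p-C_A$.
\end{enumerate}
\end{theo}

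For $\FF=\HH$ the tensors in $\cP(L)$ are those constructed in \cite{AC}.

\section{The case of maximal isotropic centre}\label{S5}

From now on $\FF=\RR$ and $l=p$. Thus $E$ is Euclidean of dimension $k=q-p$. For
2-forms we write $\theta\odot\eta=\theta\otimes\eta+\eta\otimes\theta$. This is a
curvature tensor if $\theta\wedge\eta=0$.

\begin{de}\label{Dst}
We call $T\in\cP(W)$ standard if
\begin{align*}
T&=T_0+\sum_{a=1}^k\lambda_a\wedge\mu_a\wedge e_a&&(d=3),\\
T&=T_0+\sum_{a=1}^k(\lambda_a\wedge e_a)\odot
\big(\lambda_a\wedge(\kappa_ae_a+\mu_a)\big)&&(d=4),
\end{align*}
where $T_0\in\cP(L)$, $\kappa_a\in\RR$, the $e_a$ form an orthonormal basis of $E$,
and the $2k$ vectors $\lambda_a,\mu_a\in L$ are linearly independent.
\end{de}

For such a tensor the elements of $\fh$ vanish on $L$. They map $e_a$ into
$\RR\lambda_a+\RR\mu_a$ if $d=3$ and into $\RR\lambda_a$ if $d=4$. Hence standard
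tensors belong to $Y$.

\begin{pr}\label{Psupp}
For every $T\in Y$ there is a subspace $B\subset L$ with $\dim B\le2k$ and
$T\in\cP(L)+\cP(B\oplus E)$. If $T$ is not standard, then we can achieve
$\dim B<2k$.
\end{pr}

We need three lemmas. In them $\fl$ is any real vector space of finite dimension and
$E$ is any Euclidean space of dimension $k$. The use of commuting symmetric
operators resembles the treatment of density matrices of low rank in \cite{HLVC}.

\begin{lm}\label{Lal}
Let $\alpha:\bigwedge^2\fl\to E$ satisfy
\begin{equation}\label{EK}
\la\alpha(v,v'),\alpha(x,y)\ra=\la\alpha(v,x),\alpha(v',y)\ra
-\la\alpha(v,y),\alpha(v',x)\ra .
\end{equation}
Then $\{v\mid\alpha(v,\cdot)=0\}$ has codimension at most $2k$. If equality holds,
then $\alpha=\sum_a(\lambda_a\wedge\mu_a)\otimes e_a$ for an orthonormal basis
$(e_a)$ and some $\lambda_a,\mu_a\in\fl^*$.
\end{lm}
\proof Put $A_v=\alpha(v,\cdot)$ and let $J=A_u$ have maximal rank $r$. Let
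$N=\ker J$ and $E_1=\im J$. For $v\in N$ we have $\im A_v\subset E_1$ by Lemma
\ref{Lfl}, and $J^*A_v$ is symmetric by (\ref{EK}). Hence $A_v$ vanishes on $N$, and
$A_v=S_vJ$ for a symmetric operator $S_v$ on $E_1$. Now (\ref{EK}) for $v,v'\in N$
says that $S_v$ and $S_{v'}$ commute. So the $S_v$ form a space of dimension at most
$r$, and the codimension in question is at most $2r$.

If it equals $2k$, then $E_1=E$ and the $S_v$ exhaust the operators which are
diagonal in some orthonormal basis $(e_a)$. For each $a$ we find $v$ with
$A_v=\lambda_a\otimes e_a\ne0$. For this $v$ Equation (\ref{EK}) becomes
$\lambda_a\wedge\la\alpha,e_a\ra=0$. \qed

\begin{lm}\label{Lppt}
Let $\cA$ be a vector space of linear maps $\fl\to E$ such that $A^*A'$ is symmetric
for all $A,A'\in\cA$. Then $A\mapsto Aw$ is injective on $\cA$ for generic
$w\in\fl$.
\end{lm}
\proof Let $Aw=0$ and $y\in\fl$. By Lemma \ref{Lfl} we have $Ay=A'w$ for some
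$A'\in\cA$. Hence $|Ay|^2=\la Ay,A'w\ra=\la Aw,A'y\ra=0$. \qed

\begin{lm}\label{Ltau}
Let $[x,y]:\fl\to E$ be linear maps which depend bilinearly and antisymmetrically on
$x,y\in\fl$, and let $\fm$ be their span. Suppose that
\begin{align}
&[x,y]z+[y,z]x+[z,x]y=0,\label{cyc}\\
&\la[x,y]z,Dw\ra-\la[x,y]w,Dz\ra+\la[z,w]x,Dy\ra-\la[z,w]y,Dx\ra=0\label{Eq}
\end{align}
for all $D\in\fm$. Then $\{v\mid[v,\fl]=0,\ \fm v=0\}$ has codimension at most $2k$.
If equality holds, then $[x,y]z=\sum_a(\lambda_a\wedge\mu_a)(x,y)\lambda_a(z)\,e_a$
for an orthonormal basis $(e_a)$ and some $\lambda_a,\mu_a\in\fl^*$.
\end{lm}
\proof Choose $u$ such that both $J:v\mapsto[u,v]u$ and $v\mapsto[u,v]$ have maximal
rank. Let $N$ and $N_0\subset N$ be their kernels, and let $E_1=\im J$ and
$r=\dim E_1$. For $v\in N$ put
$$P_vw=[u,v]w,\qquad Q_vw=[u,w]v .$$
By (\ref{cyc}) we have $[v,w]u=(Q_v-P_v)w$. Thus Lemma \ref{Lfl} for $J$ gives
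\begin{equation}\label{a1}
\im(2P_v-Q_v)\subset E_1 .
\end{equation}
Equation (\ref{Eq}) for $x=z=u$, $y=v$ yields
\begin{equation}\label{a2}
\la Jw,Dv\ra=\la(P_v+Q_v)w,Du\ra,\qquad\mbox{hence}\qquad P_v^*J=J^*Q_v-Q_v^*J ,
\end{equation}
where the second formula is the case $D\in[u,\fl]$. For $v'\in N$ and $D=P_{v'}$ the
first formula shows $P_{v'}v\perp E_1$. Since $Q_vv'=P_{v'}v$, we get
$2P_vv'=P_{v'}v$ from (\ref{a1}). Exchanging $v$ and $v'$ we see that $P_v$ and
$Q_v$ vanish on $N$. Finally, (\ref{Eq}) for $x=u$, $z=v\in N$ gives
\begin{equation}\label{a3}
Q_v^*D+D^*Q_v=D^*P_v\qquad\mbox{for all $D\in\fm$ with } D|_N=0 .
\end{equation}

{\sl Step 1: commuting operators.} Let $v,v'\in N_0$. Then $P_v=0$, and by
(\ref{a1}) and (\ref{a2}) we have $Q_v=S_vJ$ for a symmetric operator $S_v$ on
$E_1$. By Lemma \ref{Lfl} for the second map, for each $w$ there is $y$ with
$[v,w]=[u,y]$. Evaluation at $u$ gives $Jy=S_vJw$. Evaluation at $v'$ then gives
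\begin{equation}\label{a4}
[v,w]v'=S_{v'}S_vJw .
\end{equation}
By (\ref{cyc}) it follows that $[v,v']=KJ$, where $K=S_{v'}S_v-S_vS_{v'}$. Now
(\ref{a3}) for $D=KJ$ shows that $K$ commutes with $S_v$. Hence $\tr K^2=0$. Since
$K$ is antisymmetric, $K=0$.

{\sl Step 2: the kernel.} Let $N_1=\{v\in N_0\mid Q_v=0\}$ and $v\in N_1$. We claim
that $[v,\fl]=0$. Then also $\fm v=0$ by (\ref{cyc}). By (\ref{a2}) we have
$\fm v\perp E_1$. By Step 1 each $[v,w]$ equals $P_y$ for some $y\in N$. So the form
$\la[v,w]x,Jx'\ra$ is antisymmetric in $x,x'$ by (\ref{a2}), and it is symmetric in
$w,x$ by (\ref{cyc}). Hence it vanishes, that is, $\im P_y\perp E_1$. Now (\ref{a1})
gives $P_y^*Q_y=2P_y^*P_y$, and (\ref{a3}) becomes $4P_y^*P_y=P_y^*P_y$. Thus
$P_y=0$, which proves the claim.

{\sl Step 3: the estimate.} Lemma \ref{Lppt} applies to $\{P_v\mid v\in N\}$ by
(\ref{a3}), and to $\{Q_v\mid v\in N_0\}$ by Step 1. So evaluation at a generic $w$
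embeds $N/N_0$ and $N_0/N_1$ into $E$. The two images are orthogonal by (\ref{a3})
for $v\in N_0$ and $D=P_{v'}$, $v'\in N$. Hence $N_1$ has codimension at most
$r+k\le2k$ in $\fl$.

{\sl Step 4: equality.} In this case $E_1=E$ and $\dim N/N_1=k$. For $v\in N$ write
$P_v=AJ$ and $Q_v=A_1J$. Then $A^*=A_1-A_1^*$ by (\ref{a2}), and
$A_1^*A+A^*A_1=A^*A$ by (\ref{a3}). Taking traces we get $-\tr A^*A=\tr A^*A$, so
$A=0$. Thus $N=N_0$, and the $S_v$ exhaust the operators which are diagonal in some
orthonormal basis $(e_a)$. Choose $v$ such that $S_v$ is the projection onto
$\RR e_a$. By (\ref{a2}) we have $Dv=\la Du,e_a\ra e_a$ for all $D\in\fm$. If this
vanishes, then (\ref{Eq}) for $x=z=v$ and (\ref{a4}) give
$$\la Jy,e_a\ra\la Dw,e_a\ra+\la Jw,e_a\ra\la Dy,e_a\ra=0,$$
hence $D^*e_a=0$. Therefore all $D^*e_a$, $D\in\fm$, lie in one line
$\RR\lambda_a$. So $\la[x,y]z,e_a\ra=\theta_a(x,y)\lambda_a(z)$ for a 2-form
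$\theta_a$, and (\ref{cyc}) says that $\theta_a\wedge\lambda_a=0$. \qed

\noindent{\sl Proof of Proposition \ref{Psupp}.} The metric Lie algebra $\fg$ is the
orthogonal direct sum of a semi-simple ideal and of an ideal without simple ideals,
and for $d=4$ this is compatible with the decomposition $\fh\oplus V$ (see
\cite{KO09}, Section 1). Let $V=V_1\oplus V_2$ and $T=T_1+T_2$ be the corresponding
decompositions. Then $V_1\subset W$ and $V_1\cap L=0$. If $t=\dim V_1$, then
$V_1\subset B_1\oplus E$ for some $B_1\subset L$ of dimension at most $t$. Moreover,
$T_2\in\cP(L\oplus E_2)$, where $E_2=E\cap V_1^\perp$ has dimension $k-t$. Since
$t<2t$ for $t>0$, it suffices to treat the case that $\fg$ has no simple ideals.

Then $\fg$ is solvable. This is well known, and we recall the argument. Let $\fr$ be
the radical. The $\fg$-module $\fr^\perp\cong(\fg/\fr)^*$ is semi-simple and has no
invariants. A complement of $\fr\cap\fr^\perp$ in it is a semi-simple ideal, so
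$\fr^\perp\subset\fr$ is isotropic. Furthermore $\fr^\perp=[\fg,\fr^\perp]$ is
orthogonal to $L$. As $L$ is maximal isotropic in $V$, the space $\fr^\perp\cap V$
lies in $L$ and is therefore zero. Hence $V\subset\fr$, and $V$ generates $\fg$. Now
by Lie's theorem $[\fg,\fg]$ acts by nilpotent maps. Note that a nilpotent
antisymmetric map of the Euclidean space $W/L$ is zero.

Let $d=3$. Using (\ref{WUZ}) we get $T(W,W,W)=0$. So $T$ has three components
$T_0\in\bigwedge^3\fl^*$, $\alpha\in\bigwedge^2\fl^*\otimes E$ and
$\rho\in\fl^*\otimes\bigwedge^2E$. The Jacobi identity says that $\rho$ is a
representation of the abelian Lie algebra $\fl$ and that $\alpha$ is a cocycle
satisfying (\ref{EK}). This is a twofold extension as in \cite{KO04}. Write
$\rho=\sum_{i=1}^s\lambda_i\wedge e_i\wedge f_i$ with non-zero $\lambda_i$ and
orthonormal $e_i,f_i$. Let $E_0$ be the space of invariants, which has dimension
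$k-2s$. The cohomology of $\fl$ with values in $E_0^\perp$ vanishes, and (\ref{EK})
depends only on the cohomology class (\cite{KO04}, Section 3). Thus $\alpha$ is the
sum of a coboundary and of a solution $\alpha_0$ of (\ref{EK}) with values in $E_0$.
This means that
$$T\equiv\alpha_0+\sum_{i=1}^s\lambda_i\wedge(e_i+\sigma_i)\wedge(f_i+\sigma_i')
\quad\mbox{modulo }\cP(L)$$
for certain $\sigma_i,\sigma_i'\in L$. By Lemma \ref{Lal} for $\alpha_0$ we obtain
$B$ with $\dim B\le3s+2(k-2s)$. If this $B$ has dimension $2k$, then $s=0$ and $T$
is standard.

Let $d=4$. Then $\fh W\subset L$, so $T(V,V,W,W)=0$. For $x,y\in\fl$ define an
operator $\Phi(x,y)$ on $E$ by $\la\Phi(x,y)e,e'\ra=T(x,e,y,e')$. By the curvature
identities it is self-adjoint and symmetric in $x,y$. For $D\in\fh$ the equation
$(D\cdot T)(y,z,w,E)=0$ with $y,z,w\in\fl$ reads
\begin{equation}\label{phi}
\Phi(y,w)\bar Dz=\Phi(z,w)\bar Dy .
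\end{equation}
For $D=D_T(x,e)$ we have $\bar Dy=\Phi(x,y)e$. Hence $\Phi(z,w)\Phi(x,y)$ is
symmetric in all four arguments. So the $\Phi(x,y)$ have a common orthonormal
eigenbasis $(e_a)$, and the eigenvalues are symmetric forms in $x,y$ of rank at most
one. Let $E_0$ be the common kernel. If $e_a\notin E_0$ has eigenvalue
$\pm\lambda_a^2$, then (\ref{phi}) shows that $\la\bar D\,\cdot\,,e_a\ra$ is a
multiple of $\lambda_a$ on $\fl$ for all $D\in\fh$. By the Bianchi identity
$$T(x,y,z,e_a)=(\lambda_a\wedge\mu_a)(x,y)\lambda_a(z),\qquad x,y,z\in\fl,$$
for some $\mu_a\in L$. So the part of $T$ which involves $e_a$ is a summand as in
Definition \ref{Dst}. The rest of $T-T_0$ is given by the $E_0$-components $[x,y]z$
of $D_T(x,y)z$ for $x,y,z\in\fl$. They satisfy (\ref{cyc}). They also satisfy
(\ref{Eq}), which is the equation $D\cdot T=0$ on $\fl^4$, because the contribution
of each $e_a\notin E_0$ to this equation cancels. Lemma \ref{Ltau} for $E_0$ now
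gives $B$ with $\dim B\le2k$. If this $B$ has dimension $2k$, then $T$ is standard.
\qed

\section{Generic metric Lie algebras and symmetric spaces}\label{S6}

\begin{ex}{\rm
Let $2k\le p$. Take a basis $Z_1,\dots,Z_p$ of $L$ and an orthonormal basis
$e_1,\dots,e_k$ of $E$, and put $\theta_a=Z_{2a-1}\wedge Z_{2a}$. For
$\gamma\in\bigwedge^3L$ let $\fd_k(\gamma)$ be the metric Lie algebra with structure
tensor $\gamma+\sum_a\theta_a\wedge e_a$. It has signature $(p,p+k)$ and is
nilpotent of step at most three. In the notation of \cite{KO04} it is the twofold
extension $\fd_{\alpha,\gamma}(E,\fl,0)$ with $\alpha=\sum_a\theta_a\otimes e_a$.}
\end{ex}

\begin{ex}{\rm
Let $k\le p$ and $\varepsilon\in\{\pm1\}^k$, and let $R$ be an algebraic curvature
tensor on $\RR^p$. Let $M(\varepsilon,R)$ be $\RR^{2p+k}$ with the metric
(\ref{metric}). We have $\nabla dx_i=0$ and
$\nabla dt_a=\varepsilon_at_a\,dx_a\otimes dx_a$. With a suitable sign convention
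the curvature tensor equals
$$R+\sum_{a=1}^k\varepsilon_a\,(dx_a\wedge dt_a)\otimes(dx_a\wedge dt_a),$$
so it is parallel. Along a geodesic $x$ is affine, $t$ solves a linear equation, and
$y$ is obtained by integration. Hence $M(\varepsilon,R)$ is complete, and it is a
symmetric space of signature $(p,p+k)$.}
\end{ex}

\begin{theo}\label{Tmain}
There are $c>0$ and $p_0$ such that the following holds for $p\ge p_0$ and
$0\le k\le cp^{1/3}$.
\begin{enumerate}
\item The metric Lie algebras of signature $(p,p+k)$ have exactly
$$\binom p3-p^2+k(p-1)$$
moduli. Almost all of them have a $p$-dimensional centre and are isomorphic to some
$\fd_k(\gamma)$. Two algebras $\fd_k(\gamma)$ and $\fd_k(\gamma')$ with
$p$-dimensional centre are isomorphic if and only if there is $S\in\GL(L)$ which
permutes the $\theta_a$ up to sign and satisfies
$S\gamma-\gamma'\in\sum_a\theta_a\wedge L$.
\item The symmetric spaces of signature $(p,p+k)$ have exactly
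$$\frac{p^2(p^2-13)}{12}+kp$$
moduli. Almost all of them have a $p$-dimensional centre and are isometric to some
$M(\varepsilon,R)$. Two spaces $M(\varepsilon,R)$ and $M(\varepsilon',R')$ with
$p$-dimensional centre are isometric if and only if there is $S\in\GL(p,\RR)$ which
maps $R$ to $R'$ and the set $\{\varepsilon_adx_a^2\}$ onto the set
$\{\varepsilon_a'dx_a^2\}$.
\end{enumerate}
\end{theo}
\proof The asserted number of moduli is $\nu_k:=\nu(p)+k(p-1)$ for $d=3$ and
$\nu_k:=\nu(p)+kp$ for $d=4$. By Theorem \ref{Tcentre} we only have to consider
$\cS_p=G\cdot Y$. Note that $\dim H=p^2+kp+\binom k2$.

Let $B\subset L$ have dimension $b\le2k$. The elements of $Y'\cap\cP(B\oplus E)$ are
structure tensors on a space $B\oplus E\oplus B^*$ of dimension at most $5k$. By
Proposition \ref{Pnear} they form a set of dimension $O(k^3)$. Letting $B$ vary we
get
\begin{equation}\label{cnt}
\dim\bigcup_{\dim B=b}Y\cap\big(\cP(L)+\cP(B\oplus E)\big)\le\pi(p)+bp+O(k^3).
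\end{equation}
By Proposition \ref{Psupp} the case $b=2k$ is a bound for $\dim Y$. Now Proposition
\ref{Pstab} gives $\dim Y^*<\pi(p)$ and $\md Y^*<\nu(p)$. We split $Y\setminus Y^*$
into the set $Y_1$ of tensors which are $H$-equivalent to standard ones and its
complement $Y_2$.

Let $T\in Y_2$. Its support is $L\oplus E_1$ for a subspace $E_1\subset E$, whose
dimension $k_1$ is an invariant of the orbit. By Proposition \ref{Psupp} for $E_1$
we have $T'\in\cP(B\oplus E_1)$ with $b=\dim B\le\min(2k_1,2k-1)$. Hence
$b-k_1\le k-1$. Every $D\in\fs_T$ vanishes on $L$. So it annihilates $T'$ and
preserves the support of $T'$. This support projects onto $E_1$, thus
$DE_1\subset B\oplus E_1$. Therefore $\dim\fs_T\le(k-k_1)p+O(k^2)$. Applying
(\ref{cnt}) for each $k_1$ we obtain
$$\md Y_2\le\nu(p)+(k-1)p+O(k^3)<\nu_k$$
if $c$ is small enough.

Now we turn to $Y_1$. A standard tensor determines the lines $\RR e_a$. They consist
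of those $e\in E$ for which the 2-form $T(\cdot,\cdot,e)$ on $\fl$ has rank at most
two ($d=3$), or for which $T(\cdot,\cdot,\cdot,e):\bigwedge^2\fl\to\fl^*$ has rank
at most one ($d=4$). For given $e_a$ the $a$-th summand depends on $2p-3$ parameters
if $d=3$ and on $2p-1$ parameters if $d=4$. An element of $H$ acts linearly on $L$
and sends $e_a$ to $e_a'+\sigma_a$, where $(e_a')$ is an orthonormal basis of $E$
and $\sigma_a\in L$. For $d=3$ it preserves the set of standard tensors. For $d=4$
we have modulo $\cP(L)$
\begin{equation}\label{shift}
(\lambda\wedge(e+\sigma))\odot\big(\lambda\wedge(\kappa(e+\sigma)+\mu)\big)\equiv
(\lambda\wedge e)\odot\big(\lambda\wedge(\kappa e+2\kappa\sigma+\mu)\big).
\end{equation}
So the image of a standard tensor has the same form, except that the $\mu_a$ may
become dependent. Since $\dim Y^*<\pi(p)$, we conclude that
$$\dim Y_1=\pi(p)+\binom k2+
\begin{cases}k(2p-3)&(d=3),\\ k(2p-1)&(d=4).\end{cases}$$

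Let $T\in Y_1$ be standard and let $D\in\Lie H$ vanish on $L$. If $d=3$, then
$D\cdot T=\sum_a\lambda_a\wedge\mu_a\wedge De_a$. This vanishes if and only if
$De_a\in\RR\lambda_a+\RR\mu_a$ for all $a$. So $\dim\fs_T=2k$. If $d=4$, then
$$D\cdot T=\sum_a(\lambda_a\wedge De_a)\odot\eta_a,\qquad
\eta_a=\lambda_a\wedge(2\kappa_ae_a+\mu_a).$$
The $\eta_a$ are linearly independent. So $D\cdot T=0$ implies that
$\lambda_a\wedge De_a$ is a linear combination of the $\eta_b$, $b\ne a$. The
3-vectors $\lambda_a\wedge\eta_b$, $b\ne a$, are linearly independent too, so this
combination is zero. Hence $D\cdot T=0$ if and only if $De_a\in\RR\lambda_a$ for all
$a$, and $\dim\fs_T=k$. In both cases Proposition \ref{Pstab} gives
$$\md Y_1=\dim Y_1-\dim H+\dim\fs_T=\nu_k .$$
Thus $\md\cS=\nu_k$, and almost all structure tensors are equivalent to elements of
$Y_1$. These have support $W$ and centre $L$.

For $d=3$ a standard tensor defines an algebra $\fd_k(\gamma)$. For $d=4$ the orbits
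in $Y_1$ with some $\kappa_a=0$ form a subset of smaller dimension, hence with fewer
moduli. If all $\kappa_a\ne0$, then we use (\ref{shift}) to achieve $\mu_a=0$. After
rescaling the $\lambda_a$ and extending them to a basis of $L$ we obtain the
curvature tensor of some $M(\varepsilon,R)$.

Finally, an isomorphism between two of these normal forms with centre $L$ restricts
to an element of $H$. Let it act by $S$ on $L$ and send $e_a$ to $e_a'+\sigma_a$. If
$d=3$, then the $e_a'$ are the $\pm e_a$ in some order by the rank criterion above,
and the $\sigma_a$ change $S\gamma$ by an arbitrary element of
$\sum_a\theta_a\wedge L$. If $d=4$, then the $e_a'$ are the $\pm e_a$ in some order
because the $\RR e_a$ are the joint eigenspaces of the operators $\Phi(x,y)$, and
$S$ matches the eigenvalues. The components with exactly one argument in $E$ vanish
for both tensors. Hence $\sigma_a\in\RR\,S\lambda_a$ and $SR=R'$. Conversely, each
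$S$ as in the theorem, combined with a signed permutation of the $e_a$ and suitable
$\sigma_a$, gives an isomorphism. \qed

\begin{co}\label{Cn}
Let $n$ be sufficiently large and $m=[n/2]$. The metric Lie algebras of dimension
$n$ and arbitrary signature have exactly $\binom m3-m^2+(n-2m)(m-1)$ moduli. The
pseudo-Riemannian symmetric spaces of dimension $n$ have exactly
$\frac1{12}m^2(m^2-13)+(n-2m)m$ moduli. Up to the sign of the inner product, almost
all of them have signature $(m,n-m)$ and are as described in Theorem \ref{Tmain}.
\end{co}
\proof If $p<m$, then $\md\cS<\nu(m)$ by Proposition \ref{Pall}. For $p=m$ apply
Theorem \ref{Tmain} with $k=n-2m\le1$. \qed

\begin{re}\label{Rrange}{\rm
Some bound on $k$ is necessary in Theorem \ref{Tmain}. Let $d=3$ and $k=\binom p2$.
A bijection $\alpha:\bigwedge^2\fl\to E$ satisfies (\ref{EK}) if and only if the
positive definite form $\alpha^*\alpha$ is an algebraic curvature tensor. The
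associated metric Lie algebra has centre $L$ and determines this tensor up to
$\GL(\fl)$. So there are at least $\frac1{12}p^2(p^2-13)$ moduli, whereas the
formula of the theorem would give $O(p^3)$. We do not know the optimal ranges in
Theorems \ref{Tcentre} and \ref{Tmain}.}
\end{re}

\end{document}
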